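\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bern}{Bernoulli}
\allowdisplaybreaks

\title{Minimax Optimal Estimator and a Sample Size Threshold\\ for Logistic Regression with Unknown Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

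\begin{abstract}
We consider the estimation of a parameter $\theta^*\in\R^d$ of norm at most $R$ from $n$ samples of the logistic model, when the law of the covariates is unknown. For standard Gaussian covariates and $n\gtrsim Rd$, Chen and Mazumdar \cite{CM} found the minimax rate $\sqrt{Rd/n}+\sqrt{R^3/n}$ and asked what remains true for other designs. We answer this for the class of isotropic log-concave designs and their bounded perturbations, and we find a threshold near $n=Rd$. If $n\gtrsim Rd$, a single polynomial-time estimator attains the Gaussian rate with no logarithmic loss. For every design in the class, its risk is within a factor $1+O((Rd/n)^{1/3})$ of the minimax risk when that design is known. If $n\lesssim Rd/\log^4(2Rd)$, the minimax error is of order $R$, the error of the zero estimator. This holds even if the covariance is the identity and the density is within a factor of two of the Gaussian density. For $R$ above a polylogarithmic level, the optimal relative error for $\|\theta^*\|$ therefore falls from a constant to $d^{-1/2}$ across a polylogarithmic window of sample sizes. The upper bound follows from a finite-sample expansion that holds in every direction and at every signal strength.
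\end{abstract}

\section{Introduction}

Let $(x_1,y_1),\dots,(x_n,y_n)\in\R^d\times\{0,1\}$ be independent, with
\begin{equation}\label{model}
x_i\sim P,\qquad y_i\mid x_i\sim\Bern\big(s(x_i^\top\theta^*)\big),\qquad s(t)=(1+e^{-t})^{-1}.
\end{equation}
We call $P$ the design. This paper asks how well $\theta^*$ can be estimated in the Euclidean norm $\|\cdot\|$ when $P$ is not known, as a function of $n$, $d$ and the signal strength $R\ge1$. The letters $c,C$ denote positive constants, which are universal unless stated otherwise. The symbols $\lesssim,\gtrsim,\asymp$ hide such constants, and $\tilde O$ also hides logarithms. We write $Z$ for a standard normal variable.

Consider first $P=N(0,I)$ and $\|\theta^*\|=R$. The maximum likelihood estimator (MLE) exists with high probability when $n\gtrsim Rd$ \cite{CLM}. In this range, building on results for the direction of $\theta^*$ \cite{HM,CLM}, Chen and Mazumdar \cite{CM} proved that the minimax error is of order
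\begin{equation}\label{rate}
\sqrt{Rd/n}+\sqrt{R^3/n}.
\end{equation}
Their bound for the MLE has a further term $\tilde O(R^2d/n)$, which they attribute to the outward bias described in \cite{SC,ZSC}. Their optimal estimator avoids this term by estimating and inverting the function $r\mapsto\E[Zs(rZ)]$. That step requires the design to be exactly Gaussian.

For other designs, the best guarantee we know that tracks $R$ is due to Chardon, Lerasle and Mourtada \cite{CLM}. It concerns the MLE under their regular designs, and it amounts to an error of $\tilde O(\sqrt{R^3d/n})$. This exceeds \eqref{rate} by a factor $\min\{R,\sqrt d\}$. The following questions arise, the first of them posed in the conclusion of \cite{CM}.
\begin{itemize}
\item Can the rate \eqref{rate} be attained for non-Gaussian designs?
\item What is the cost of not knowing the design?
\item Is $n\gtrsim Rd$ a requirement of the MLE only, or of every method?
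\end{itemize}

Let $\mathcal D$ be the class of laws on $\R^d$ whose density, with respect to some centered log-concave law with identity covariance, takes values in $[1/2,2]$. Our contributions are the following.
\begin{itemize}
\item Theorem \ref{thm:lower} shows that, slightly below $n=Rd$, a Gaussian design with norm $R$ cannot be distinguished from a nearly Gaussian design whose norm is larger by a constant factor.
\item Theorem \ref{thm:upper} shows that Algorithm \ref{alg}, which uses no information about $P$, matches the Cram\'er--Rao bound in every direction. On $\mathcal D$ it needs only $n\gtrsim Rd$, and it loses a factor $1+O(\sqrt{Rd/n})$. It also yields \eqref{rate} under the regularity conditions of \cite{CLM}; see Remark \ref{rem:regular}.
\item Theorems \ref{thm:exact} and \ref{thm:rate} combine these. Adaptation to the design is asymptotically free when $Rd/n\to0$, and
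\begin{equation}\label{main}
\inf_{\tilde\theta}\ \sup_{P\in\mathcal D,\ \|\theta^*\|\le R}\big(\E\|\tilde\theta-\theta^*\|^2\big)^{1/2}\asymp
\begin{cases}
R,& n\le cRd/\log^4(2Rd),\\[2pt]
\sqrt{Rd/n}+\sqrt{R^3/n},& n\ge CRd.
\end{cases}
\end{equation}
\end{itemize}

The difficulty in the upper bound is the required precision. At $n\asymp Rd$, a relative bias of constant order has to be reduced to $d^{-1/2}$ without a formula for that bias. General-purpose corrections stop well short of this range, even for bounded $R$. The jackknife is known to work for $d$ up to about $n^{2/3}$ \cite{Lin}, and iterated bootstrap corrections are developed for $d\le n^a$ with $a<1$ \cite{Kol}. The corrections for proportional $d$ and $n$ in \cite{SC,ZSC,CLiM} rest on Gaussian identities or on their universality. The resized bootstrap of \cite{ZC} is intended for general covariates, but we know of no error bound for it.

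Several ingredients come from earlier work. Algorithm \ref{alg} is built on the conditional score of Stefanski and Carroll \cite{StC} for covariates measured with Gaussian error. To first order it is Firth's correction \cite{Firth}, and its self-consistent leverages resemble the adaptive TAP equations of \cite{OW}. The analysis uses leave-one-out expansions as in \cite{EK}, and the resampling form of Stein's method from \cite{Cha}; see \cite{Lou} for a recent central limit theorem for regularized M-estimators. The lower bound hides a non-Gaussian direction, as in \cite{DKS}. The price of an unknown design is known in linear regression with $n\ll d$, where it comes from the covariance \cite{KV}. Here the covariance is known and $n$ may be much larger than $d$.

Section \ref{sec:main} states the two main theorems and outlines their proofs. Section \ref{sec:minimax} derives the minimax results. Sections \ref{sec:prooflower} and \ref{sec:proofupper} give the full proofs, and Section \ref{sec:conclude} lists what remains open. The appendices verify the design conditions and collect technical tools.

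\section{Estimation under Unknown Design}\label{sec:main}

Write $u=x^\top\theta^*$ and $u_i=x_i^\top\theta^*$. Define
\[
\mu=\E s'(u),\qquad N=n\mu,\qquad H=\E[s'(u)xx^\top],\qquad dP^\sharp=\frac{s'(u)}{\mu}\,dP .
\]
Thus $H$ is the Fisher information of one observation. The law $P^\sharp$ describes the covariates near the decision boundary, and $N$ is the effective number of such covariates. Expectation under $P^\sharp$ is written $\E^\sharp$.

\begin{assumption}[Moments near the boundary]\label{ass}
The data follow \eqref{model}, and $H$ is finite and invertible. For some $K\ge2$, the vector $\tilde x=(H/\mu)^{-1/2}x$ satisfies
\[
(\E^\sharp|a^\top\tilde x|^p)^{1/p}\le Kp\|a\|,\qquad (\E^\sharp\|\tilde x\|^p)^{1/p}\le K(\sqrt d+p)\qquad\text{for all }a\in\R^d,\ p\ge2 .
\]
\end{assumption}

The next result, proved in Appendix \ref{app:designs}, gives our two examples.

\begin{pro}\label{pro:designs}
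Write $\theta^*=\|\theta^*\|v$ with $\|v\|=1$. Put $\bar R=\max\{\|\theta^*\|,1\}$ and $H_0=\bar R^{-3}vv^\top+\bar R^{-1}(I-vv^\top)$.
\begin{itemize}
\item[(a)] If $P\in\mathcal D$, then Assumption \ref{ass} holds with a universal $K$. Moreover $\mu\asymp1/\bar R$ and $cH_0\preceq H\preceq CH_0$.
\item[(b)] Suppose that for some $K_0\ge1$, all $p\ge2$, all $t\ge1/\bar R$ and all unit vectors $a$ with $a^\top v\ge0$,
\begin{gather*}
(\E|a^\top x|^p)^{1/p}\le K_0p,\qquad \mathbb P(|v^\top x|\le t)\le K_0t,\\
\mathbb P\Big(|v^\top x|\le K_0/\bar R,\ |a^\top x|\ge\max\{1/\bar R,\|a-v\|\}/K_0\Big)\ge 1/(K_0\bar R).
\end{gather*}
Replace $x$ by $0$ whenever $\|x\|>C\sqrt d\log(e\bar R)$. The new design satisfies Assumption \ref{ass} with $K\le C\log(e\bar R)$, and it has $\mu\asymp1/\bar R$ and $H\succeq cH_0$. Here the constants depend only on $K_0$.
\end{itemize}
\end{pro}

\subsection{Minimax Lower Bound}

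\begin{theorem}[The norm cannot be estimated below the threshold]\label{thm:lower}
There are universal constants $C,c>0$ with the following property. Let $0<\epsilon\le1/2$, and suppose that
\begin{equation}\label{below}
R\ge C\log^4(2Rd),\qquad n\le \frac{cRd}{\log^4(2Rd)} .
\end{equation}
Then for each unit vector $v$ there is a symmetric design $P_v$, with identity covariance and with density in $[1-\epsilon,1+\epsilon]$ relative to $N(0,I)$, such that the following holds. When $v$ is uniform on the sphere, the laws of the data under
\[
(P,\theta^*)=\big(N(0,I),\,Rv\big)\qquad\text{and}\qquad (P,\theta^*)=\big(P_v,\,(1+c\epsilon)Rv\big)
\]
are within total variation distance $1/4$. In particular, every estimator $\tilde R$ has $\E\big|\tilde R-\|\theta^*\|\big|\gtrsim\epsilon R$ at one of these pairs.
\end{theorem}

\begin{proof}[Proof Sketch for Theorem \ref{thm:lower}]
The data cannot locate $v$ to within an angle $cd/n$. Given all other observations, the logit of one observation is therefore blurred at scale $Rd/n$. We perturb the design near the boundary so that, after this blurring, it cancels the change of norm up to a very small error. We then pass from one model to the other one observation at a time. The details are in Section \ref{sec:prooflower}.
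\end{proof}

\begin{rem}
The obstruction is the unknown design. If $P=N(0,I)$ is known, the method of moments \cite{KV,CLiM} applies. The average of $(2y_i-1)(2y_j-1)x_i^\top x_j$ over pairs estimates $4\E[Zs(RZ)]^2$ with error $O(n^{-1/2}+\sqrt d/n)$, and the derivative of this quantity in $R$ is of order $R^{-3}$. For $R=d^{0.2}$ and $n=d^{1.1}$, the relative error for $R$ then tends to zero, although \eqref{below} holds.
\end{rem}

\subsection{Minimax Optimal Estimator}

For $\gamma\in[0,1]$, define a modified link $s_\gamma$ by
\begin{equation}\label{link}
s_\gamma(t)=s(\delta),\qquad\text{where $\delta$ is the unique solution of }\ \delta-\gamma\big(s(\delta)-\tfrac12\big)=t .
\end{equation}
It is increasing, and $s_0=s$. Hence $A_\gamma(t)=\int_0^ts_\gamma$ is convex.

\begin{alg}[A design-free estimator]\label{alg}
Set $\gamma_1=\dots=\gamma_n=0$. Repeat the following steps $\lceil2\log n\rceil+1$ times.

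\smallskip\noindent\textbf{Step 1: Fit.} Compute
\[
\hat\theta=\arg\min_{\theta\in\R^d}\sum_{i=1}^n\big[A_{\gamma_i}(x_i^\top\theta)-y_ix_i^\top\theta\big].
\]
\textbf{Step 2: Update the leverages.} Compute $w_j=s'_{\gamma_j}(x_j^\top\hat\theta)$ for all $j$. Then, for all $i$, set
\[
\gamma_i=\min\Big\{1,\ x_i^\top\Big(\sum_{j\ne i}w_jx_jx_j^\top\Big)^{-1}x_i\Big\}.
\]
Output the last $\hat\theta$, or $0$ if some step is undefined.
\end{alg}

The first iterate is the MLE. The choice \eqref{link} is explained by its relation to the conditional score of \cite{StC},
\[
g_\gamma(\omega,y)=y-s\big(\omega+\gamma(y-\tfrac12)\big),\qquad q_\gamma=-\partial_\omega g_\gamma .
\]

\begin{lem}[Properties of the link]\label{lem:link}
Let $\gamma\in[0,1]$.
\begin{itemize}
\item[(i)] We have $s'(\delta)\le s_\gamma'(t)\le\frac43s'(\delta)$ and $\partial_\gamma s_\gamma=(s_\gamma-\frac12)s'_\gamma$. The derivatives of $\log s_\gamma'(t)$ in $t$ and in $\gamma$ are bounded by $2$, and its second derivative in $t$ is bounded by $C$.
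\item[(ii)] If $\psi=y-s_\gamma(t)$, then $\psi=g_\gamma(t-\gamma\psi,y)$.
\item[(iii)] If $\omega\sim N(u,\gamma)$ and $y\sim\Bern(s(u))$ are independent, then $\E g_\gamma(\omega,y)=0$ and $\E g_\gamma(\omega,y)^2=\E q_\gamma(\omega,y)$.
\end{itemize}
\end{lem}

\begin{proof}
From \eqref{link}, $\partial_t\delta=(1-\gamma s'(\delta))^{-1}\in[1,\frac43]$ and $\partial_\gamma\delta=(s(\delta)-\frac12)\partial_t\delta$. Therefore
\[
\partial_t\log s'_\gamma=\frac{1-2s(\delta)}{(1-\gamma s'(\delta))^2},\qquad \partial_\gamma\log s'_\gamma=(s_\gamma-\tfrac12)\,\partial_t\log s'_\gamma+s'_\gamma ,
\]
which gives (i). For (ii), note that $t-\gamma\psi+\gamma(y-\frac12)=\delta$. Part (iii) is immediate if $\gamma=0$. Otherwise put $\delta'=\omega+\gamma(y-\frac12)$. Given $y$, this variable is $N(u\pm\gamma/2,\gamma)$. By Bayes' rule, the log-odds of $y=1$ given $\delta'$ are $u+(\delta'-u)=\delta'$. So $y$ has conditional mean $s(\delta')$ and conditional variance $s'(\delta')$.
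\end{proof}

The idea is as follows. A fit that omits observation $i$ predicts $u_i$ with a bias and a nearly Gaussian error. Including the observation moves this prediction by about $\gamma_i$ times the residual. By (ii), Step 1 therefore sets to zero a sum of conditional scores at the leave-one-out predictions. The first identity in (iii) removes the bias, provided the Gaussian error has variance $\gamma_i$. The second identity forces the variance to take that value. Neither identity involves the design.

\begin{theorem}[Finite-sample efficiency at every signal strength]\label{thm:upper}
Under Assumption \ref{ass} there is a constant $C$, bounded by a universal power of $K$, with the following property. If $N\ge Cd$, then there is an event $\mathcal E$ of probability at least $1-Ce^{-\sqrt N/C}$ on which all steps of Algorithm \ref{alg} are defined, and for every $a\in\R^d$,
\begin{equation}\label{expansion}
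\E\bigg[1_{\mathcal E}\Big\{a^\top\Big(\hat\theta-\theta^*-(nH)^{-1}\sum_{i=1}^n\big(y_i-s(u_i)\big)x_i\Big)\Big\}^2\bigg]\le\frac{Cd}{N}\cdot\frac{a^\top H^{-1}a}{n}.
\end{equation}
Consequently,
\begin{equation}\label{CR}
\E\big[1_{\mathcal E}(\hat\theta-\theta^*)(\hat\theta-\theta^*)^\top\big]\preceq\big(1+C\sqrt{d/N}\big)\frac{H^{-1}}{n}.
\end{equation}
\end{theorem}

\begin{proof}[Proof Sketch for Theorem \ref{thm:upper}]
We first study an oracle estimator in which $\gamma_i$ is a fixed quadratic form in $x_i$, chosen by a fixed point theorem. An expansion for the effect of one added observation shows that the inverse Hessian concentrates. Stein's method then shows that out-of-sample predictions are Gaussian up to an error $d/N^{3/2}$. Through Lemma \ref{lem:link}(iii), the first and second moments of the stationarity equation give two coupled inequalities, one for the bias and one for the error in the variance. Both quantities turn out to be $O(d/N^{3/2})$. Finally, Algorithm \ref{alg} is a contraction, and the oracle is nearly its fixed point. The details are in Section \ref{sec:proofupper}.
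\end{proof}

\begin{rem}[Regular designs]\label{rem:regular}
The hypotheses of Proposition \ref{pro:designs}(b) are the tail, small-ball and two-dimensional margin conditions introduced in \cite{CLM}. Suppose they hold with $\|\theta^*\|\asymp R$ for a given $R$, and discard the long rows as described there. Then \eqref{CR} gives $\E[1_{\mathcal E}\|\hat\theta-\theta^*\|^2]\lesssim(Rd+R^3)/n$ once $n\gtrsim Rd\log^C(eR)$. The logarithm affects the sample size condition but not the rate.
\end{rem}

\section{Full Parameter and Norm Estimation}\label{sec:minimax}

In this section we write $H_P(\theta)$ for the Fisher information at $\theta$. By Proposition \ref{pro:designs}(a),
\[
\mathfrak R(P):=\max_{\|\theta\|\le R}\frac{\tr H_P(\theta)^{-1}}{n}\asymp\frac{Rd+R^3}{n}\qquad\text{for all }P\in\mathcal D .
\]

\begin{theorem}[Adaptation to the design with the exact constant]\label{thm:exact}
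Let $n\ge CRd$, and let $\hat\theta_R$ be the projection of $\hat\theta$ onto the ball of radius $R$. For every $P\in\mathcal D$,
\begin{align*}
\sup_{\|\theta^*\|\le R}\E\|\hat\theta_R-\theta^*\|^2&\le\big(1+C(Rd/n)^{1/2}\big)\,\mathfrak R(P),\\
\inf_{\tilde\theta}\sup_{\|\theta^*\|\le R}\E\|\tilde\theta-\theta^*\|^2&\ge\big(1-C(Rd/n)^{1/3}\big)\,\mathfrak R(P),
\end{align*}
where the estimator $\tilde\theta$ may depend on $P$.
\end{theorem}

\begin{proof}
We have $N\gtrsim n/R$ throughout the ball. Take the trace in \eqref{CR}. Projection does not increase the error, and the complement of $\mathcal E$ contributes at most $CR^2e^{-c\sqrt{n/R}}\lesssim(R/n)\mathfrak R(P)$. This proves the upper bound.

For the lower bound, let $\theta_1$ attain $\mathfrak R(P)$, and let $\Sigma$ be the matrix $H/\mu$ at $\theta_1$. Proposition \ref{pro:designs}(a) gives $\|\Sigma^{1/2}\theta_1\|\le C$ and $\|\Sigma^{-1/2}\|_\op\le C_1R$. Since $s'(u+t)\le e^{|t|}s'(u)$, Assumption \ref{ass} and H\"older's inequality give
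\[
H_P(\theta_1+h)\preceq\big(1+C\|\Sigma^{1/2}h\|\big)H_P(\theta_1)\qquad\text{whenever }\|\Sigma^{1/2}h\|\le c .
\]
Let $\eta=(Rd/n)^{1/3}$ and take the prior $\theta=(1-C_1\eta)\theta_1+\Sigma^{-1/2}b$. The coordinates of $b$ are independent, with the squared cosine density on $[-\eta/\sqrt d,\eta/\sqrt d]$. Then $\|\theta\|\le R$ and $\|\Sigma^{1/2}(\theta-\theta_1)\|\le C\eta$. The prior has Fisher information $J=\pi^2d\eta^{-2}\Sigma\preceq C\eta\, nH_P(\theta_1)$. The van Trees inequality \cite{GL} bounds the Bayes risk below by $\tr(n\E H_P(\theta)+J)^{-1}\ge(1+C\eta)^{-1}\mathfrak R(P)$.
\end{proof}

\begin{theorem}[Minimax rate under unknown design]\label{thm:rate}
The relation \eqref{main} holds for all $R\ge1$ and $d\ge1$.
\end{theorem}

\begin{proof}
The case $n\ge CRd$ follows from Theorem \ref{thm:exact}. In the other case the zero estimator gives the upper bound. If $R\ge C\log^4(2Rd)$, the lower bound follows from Theorem \ref{thm:lower}, applied with $R/2$ and $\epsilon=1/2$. If $R<C\log^4(2Rd)$, then $n\le c'd$ with $c'$ as small as we wish. Take $P=N(0,I)$, and let $\theta^*$ be uniform on an $R/2$-separated set of $2^d$ points in the ball. Given the covariates, the labels carry at most $n$ bits. Fano's inequality therefore gives an error $\gtrsim R$.
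\end{proof}

\begin{theorem}[Norm estimation]\label{thm:norm}
The minimax root mean squared error for $\|\theta^*\|$, over $P\in\mathcal D$ and $R\le\|\theta^*\|\le2R$, is of order $R$ under \eqref{below}. It is of order $\sqrt{R^3/n}$ when $n\ge CRd$.
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{thm:lower}. The lower bound $c\sqrt{R^3/n}$ holds for the Gaussian design whenever $n\ge CR$, by \cite[Theorem 2.1]{CM}. For the upper bound, run Algorithm \ref{alg} on two halves of the data. Let $\hat R^2$ be $\hat\theta_1^\top\hat\theta_2$ clipped to $[R^2,4R^2]$. The vectors $h_k=1_{\mathcal E_k}(\hat\theta_k-\theta^*)$ are independent. By \eqref{CR} and Proposition \ref{pro:designs}(a),
\[
\E(h_k^\top\theta^*)^2\lesssim\frac{R^5}{n},\qquad \E(h_1^\top h_2)^2\lesssim\frac{\tr H^{-2}}{n^2}\lesssim\frac{R^6+R^2d}{n^2}\lesssim\frac{R^5}{n}.
\]
The failure events have probability $O(R/n)$. Hence $\E(\hat R^2-\|\theta^*\|^2)^2\lesssim R^5/n$, and we divide by $R^2$.
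\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

\subsection{A Perturbation That Disappears under Smoothing}

\begin{lem}\label{lem:perturb}
Let $0<\eta\le1$ and $\alpha=1+\eta$, and let $\ell\ge1$ be an integer. There is an even function $k$ on $\R$ with $\|k\|_1+\|k\|_\infty\le C\eta$ such that $f(t)=s(\alpha t)(1+k(t))-s(t)$ satisfies
\[
\sup_t|\E f(t+\sigma Z)|\le C\eta\,(12\ell^{7/2}/\sigma)^\ell\qquad\text{for all }\sigma>0 .
\]
\end{lem}

\begin{proof}
For $1\le i\le\ell$ let $a_i=12i^4$ and $c_i=\prod_{j\ne i}a_j/(a_j-a_i)$. These are the Lagrange weights for extrapolating from the nodes $a_i$ to $0$. We have
\[
|c_i|=\prod_{j\ne i}\frac{j^2}{|j^2-i^2|}\prod_{j\ne i}\frac{j^2}{j^2+i^2}\le\frac{2(\ell!)^2}{(\ell-i)!\,(\ell+i)!}\cdot2^{-(i-1)}\le2^{2-i},
\]
so $\sum_i|c_i|\le4$. Define $\mathsf Tg(t)=\sum_ic_ig(t-a_i)$. For bounded $g$, the $\ell$-th derivative of $t\mapsto\E g(t+\sigma Z)$ is at most $\|g\|_\infty\sqrt{\ell!}\,\sigma^{-\ell}$ in absolute value. The remainder formula for Lagrange interpolation then gives
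\begin{equation}\label{extrap}
|\E(g-\mathsf Tg)(t+\sigma Z)|\le\frac{\prod_ia_i}{\ell!}\cdot\frac{\sqrt{\ell!}}{\sigma^\ell}\|g\|_\infty\le(12\ell^{7/2}/\sigma)^\ell\|g\|_\infty .
\end{equation}
It remains to choose $k$ so that $f=g-\mathsf Tg$ for some $g$ with $\|g\|_\infty\le C\eta$.

Write $g_-=g1_{(-\infty,12)}$ and $g_+=g1_{[12,\infty)}$, and define
\[
\mathsf Ag(t)=\mathsf Tg_-(t)-e^{\alpha t}g_+(-t).
\]
We use the norm $\|\omega g\|_1+\|\omega g\|_\infty$, where $\omega(t)=\exp(\max\{24-t,0\}/4)$. If $t<12$, then $\omega(t+a_i)\le e^{-3}\omega(t)$. If $t\ge12$, then $e^{-\alpha t}\omega(-t)\le e^{-t/2}\omega(t)\le e^{-6}\omega(t)$. So $\mathsf A$ has operator norm at most $4e^{-3}+e^{-6}<1/2$.

The function $f_0(t)=s(\alpha t)-s(t)$ satisfies $|f_0(t)|\le\eta|t|e^{-|t|}$. Hence $g=(I-\mathsf A)^{-1}f_0$ has norm at most $C\eta$. Put $k(t)=-g_+(|t|)/s(\alpha|t|)$. This function is even and obeys the stated bounds. Since $s(\alpha t)=e^{\alpha t}s(-\alpha t)$, we have $s(\alpha t)k(t)=-g_+(t)-e^{\alpha t}g_+(-t)$. Adding this to $f_0=g-\mathsf Ag$ gives $f=g_--\mathsf Tg_-$, and \eqref{extrap} applies.
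\end{proof}

\subsection{The Two Models}

Take $\eta=c\epsilon$ and
\[
\ell=\lceil2\log(2Rd)\rceil,\qquad\beta=50\,\ell^{7/2}/R,\qquad\varrho=(1-\beta^2/2)^{1/2}.
\]
By \eqref{below}, $1/R\le\beta\le1/8$ and $n\beta\le c'd$, with $c'$ as small as we wish. Let $T_\varrho F(t)=\E F(\varrho t+\sqrt{1-\varrho^2}Z)$. This operator multiplies the Hermite coefficient of degree $j$ by $\varrho^j$. Lemma \ref{lem:perturb} with $\sigma=R\beta/\sqrt2$ gives
\begin{equation}\label{smooth}
\|T_\varrho[f(R\,\cdot)]\|_\infty\le C\eta e^{-\ell}.
\end{equation}
Since $k$ is even and $f_0$ is odd, $\E[Z^jk(RZ)]=2\E[Z^jf(RZ)]$ for $j=0,2$. By \eqref{smooth}, both numbers are $O(\eta e^{-\ell})$. Also $\E\cos Z=e^{-1/2}$ and $\E[Z^2\cos Z]=0$. So there are $b_0,b_1=O(\eta e^{-\ell})$ such that
\[
h(t)=1+k(Rt)+b_0+b_1\cos t
\]
satisfies $\E h(Z)=\E[Z^2h(Z)]=1$. Moreover $|h-1|\le\epsilon$ and $\E|h(Z)-1|\le C/R$. Let $P_v$ have density $h(v^\top x)$ with respect to $N(0,I)$. It is symmetric and has identity covariance.

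For a symmetric design, $y$ is a fair coin independent of $z=(2y-1)x$. It therefore suffices to compare the laws of $z_1,\dots,z_n$. In the two models, the densities of $z$ with respect to $N(0,I)$ are $L_0(v^\top z)$ and $L_1(v^\top z)$, where
\[
L_0(t)=2s(Rt),\qquad L_1(t)=2s(\alpha Rt)h(t).
\]
By \eqref{smooth} and Lemma \ref{lem:perturb}, their difference $F=L_1-L_0$ satisfies
\begin{equation}\label{Fbounds}
\|F\|_\infty\le C,\qquad\E|F(Z)|\le C/R,\qquad\|T_\varrho F\|_\infty\le Ce^{-\ell}.
\end{equation}

\begin{lem}[The direction cannot be located]\label{lem:direction}
Let $d\ge3$, and let $v$ be uniform on the sphere. Given $v$, draw at most $n$ independent vectors, each from a prescribed one of the two models. Then every randomized unit-vector estimator $\hat v$ satisfies $\mathbb P(\|\hat v-v\|\le\beta)\le e^{-cd}$.
\end{lem}

\begin{proof}
Let $v_0$ be uniform on the cap $\{\|v_0-v\|\le4\beta\}$. Given $v_0$, the vector $v$ is then uniform on the cap of radius $4\beta$ around $v_0$. We compare with the reference density $2s(v_0^\top z/\beta)$. For $z\sim N(0,I)$ put $t=v^\top z$ and $t_0=v_0^\top z$. Then
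\[
\E\frac{L_j(t)^2}{2s(t_0/\beta)}=\tfrac12\E L_j(t)^2+\tfrac12\E\big[L_j(t)^2e^{-t_0/\beta}\big]\le1+C\beta .
\]
To see the inequality, note that $L_0\le2$ and $L_1\le2h$, so the first term is at most $1+C/R$. For the second term, we have $\E[e^{-t_0/\beta}\mid t]\le e^8e^{-(v^\top v_0)t/\beta}$ and $L_j(t)\le3\min\{1,e^{Rt}\}$. Since $v^\top v_0\in[\frac12,1]$ and $R\ge1/\beta$, that term is at most $C\E e^{-|t|/(2\beta)}\le C\beta$.

Under the reference law, $\hat v$ is independent of $v$ given $v_0$. A cap of radius $b$ has area proportional to $\int_0^bt^{d-2}(1-t^2/4)^{(d-3)/2}dt$. So the event in question has reference probability at most $2^{-(d-1)}$. By the Cauchy--Schwarz inequality, its true probability is at most $[(1+C\beta)^n2^{-(d-1)}]^{1/2}\le e^{-cd}$.
\end{proof}

\subsection{Completing the Proof}

Fix a large constant $C_2$. If $d\le C_2\log(2Rd)$, then \eqref{below} makes $n/R$ small. The total variation distance is then at most $n\E|F(Z)|\le1/4$. From now on let $d>C_2\log(2Rd)$.

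Let $\Pi_i$ be the law of $(z_1,\dots,z_n)$ when $v$ is uniform, the first $i$ vectors follow $L_1$, and the others follow $L_0$. The laws $\Pi_i$ and $\Pi_{i-1}$ arise from the same joint law of $v$ and $z_{-i}=(z_j)_{j\ne i}$. Let $v'$ be a conditionally independent copy of $v$ given $z_{-i}$, and let $z\sim N(0,I)$ be independent of everything else. Then
\[
2\|\Pi_i-\Pi_{i-1}\|_{\rm TV}=\E\big|\E[F(v^\top z)\mid z,z_{-i}]\big|\le\big(\E[F(v^\top z)F(v'^\top z)]\big)^{1/2}=\Big(\E\sum_{j\ge0}\hat F_j^2\,(v^\top v')^j\Big)^{1/2},
\]
where $\hat F_j$ are the coefficients of $F$ in the orthonormal Hermite basis.

If $|v^\top v'|\le\varrho^2$, the series is at most $\|T_\varrho F\|_\infty^2$. Otherwise $v'$ or $-v'$ lies within $\beta$ of $v$. Both are randomized estimators of $v$, so Lemma \ref{lem:direction} bounds the probability of this case by $2e^{-cd}$. The series is always at most $\|F\|_\infty^2$. Using \eqref{Fbounds} and summing over $i$,
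\[
\|\Pi_n-\Pi_0\|_{\rm TV}\le Cn\,(e^{-\ell}+e^{-cd})\le Cn/(2Rd)^2\le1/4 .
\]
The last claim of the theorem follows by Le Cam's argument: an estimate within $\eta R/2$ of the norm identifies the model. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:proofupper}

\subsection{Conventions}

Algorithm \ref{alg} is equivariant under invertible linear maps of the covariates. We may therefore assume $H=\mu I$, so that $nH=NI$ and $\E^\sharp xx^\top=I$. In this section constants may depend on $K$, and $N/d$ is sufficiently large. Put
\[
c_0=2^{-20}K^{-4},\qquad\kappa=\frac{c_0^2}{100K^2},\qquad\varepsilon=\frac{d}{N^{3/2}} .
\]
We also use a radius $r\le\sqrt{c_0}$, specified below.

\paragraph{Truncation.}
Call $x$ \emph{long} if $\|x\|^2>\kappa N$. Markov's inequality with $p=t/(6K)$ gives $P^\sharp(\|x\|>t)\le e^{-t/(6K)}$ for $t\ge12K\sqrt d$. Hence
\begin{equation}\label{long}
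\E^\sharp\big[\|x\|^2e^{r\|x\|}1\{x\text{ long}\}\big]\le Ce^{-c\sqrt N}.
\end{equation}
Until Section \ref{sec:finish} we replace long covariates by $0$, leaving $u$ and $y$ unchanged. A \emph{point} is the resulting triple $z=(x,u,y)$, and $\mathsf P$ is its law. Now $\|x\|^2\le\kappa N$ always, and $y\sim\Bern(s(u))$ given $(x,u)$. The moment bounds of Assumption \ref{ass} still hold, and $(1-Ce^{-c\sqrt N})I\preceq\E^\sharp xx^\top\preceq I$.

\paragraph{Weighting.}
Let $\rho=|y-s(u)|$. Then $s'(u)\le\rho\le1$ and $\E[\rho\mid x,u]=2s'(u)$. So $d\nu=\rho\,d\mathsf P/(2\mu)$ is a probability measure, under which $(x,u)$ has the same law as under $P^\sharp$. The function $t\mapsto\log|y-s(t)|$ is $1$-Lipschitz, and each derivative of $s$ is bounded by a multiple of $s'(t)\le|y-s(t)|$. Hence, for $\gamma\in[0,1]$ and $0\le k\le4$,
\begin{equation}\label{env}
|y-s_\gamma(u+t)|+s'_\gamma(u+t)+|\partial_t^kg_\gamma(u+t,y)|\le C\rho e^{|t|}.
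\end{equation}

A \emph{sample} $S$ consists of between $n-5$ and $n$ independent points $z_j\sim\mathsf P$. For an additional independent point $z$ and a function $X$ of the sample, write $X^+=X(S\cup\{z\})$ and $DX=X^+-X$. We write $\E_S$ for expectation over the sample, and $\E_z$ for expectation over $z\sim\mathsf P$. Thus $\E_z[\rho X]=2\mu\,\E_\nu X$.

\paragraph{Moment notation.}
For deterministic $b$, we write $X\prec b$ if $(\E\|X\|^p)^{1/p}\le C_pb$ for every $p$. Here \emph{samples are drawn from $\mathsf P$ and additional points from $\nu$}. We write $X\prec\rho b$ for $X/\rho\prec b$. Such bounds can be added, multiplied and averaged over part of the randomness.

For each $p$, the bound is asserted for all $r$ below a level depending on $p$ and $K$, with constants that may depend on $r$. This restriction serves only to give $e^{|x^\top h|}\prec1$ when $\|h\|\le r$ and $h$ is independent of $z$. The proof uses finitely many values of $p$, so a small universal multiple of $K^{-2}$ can be taken for $r$ throughout. All constants are then polynomial in $K$.

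We use four facts, proved in Appendix \ref{app:tools}.
\begin{itemize}
\item[(F1)] If a matrix or row vector $T$ is independent of $z$ and $\|T\|_\F\prec b$, then $Tx\prec b$.
\item[(F2)] For every scalar or vector function $Y$ of $z$, $\|\E_\nu[xY^\top]\|_\F^2\le\E_\nu\|Y\|^2$.
\item[(F3)] If $X_j\prec b$ uniformly in $j\in S$, with $z_j$ treated as the additional point, then $\sum_j\rho_jX_j\prec Nb$.
\item[(F4)] Let $X$ be a real function of at most $2n$ points. Suppose that $DX\prec\rho b$ whenever one of them is treated as the additional point. Then $X-\E X\prec\sqrt Nb$.
\end{itemize}

\subsection{An Oracle Estimator}

Let $\varphi(t)=\min\{t^2,1\}$. For $\|a\|=1$ and $\|h\|\le r$, the Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
\E^\sharp\varphi(a^\top x)\ge64c_0,\qquad\text{while}\qquad\E^\sharp\varphi(h^\top x)\le c_0 .
\end{equation}
Both $s'_\gamma(u+t)$ and $q_\gamma(u+t,y)$ are at least $e^{-1/2-|t|}s'(u)$. Treating $|h^\top x|\le1$ and $|h^\top x|>1$ separately, we get
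\begin{equation}\label{curv}
\min\big\{s'_\gamma(u+h^\top x),\,q_\gamma(u+h^\top x,y)\big\}\,(a^\top x)^2\ge\tfrac15s'(u)\big[\varphi(a^\top x)-\varphi(h^\top x)\big].
\end{equation}
Let $\bar\gamma(x)=\|x\|^2/(c_0N)$, which is at most $1/60$. For a sample $S$, define
\begin{align*}
\Lambda&=\tfrac15\inf_{\|a\|=1,\ \|h\|\le r}\ \sum_js'(u_j)\big[\varphi(a^\top x_j)-\varphi(h^\top x_j)\big],\\
B&=\Big\|\sum_j(y_j-s(u_j))x_j\Big\|+\sup_{\|a\|=1}\sum_js'(u_j)\bar\gamma(x_j)|a^\top x_j|,\\
\lambda&=\max\{c_0N-\Lambda,0\}+\max\{2B/r-c_0N,0\}.
\end{align*}
Let $\mathcal G$ be the event $\{\Lambda\ge2c_0N,\ B\le c_0rN/4\}$.

\begin{lem}\label{lem:good}
We have $\mathbb P(\mathcal G^c)\le Ce^{-c\sqrt N}$, $B\prec\sqrt{Nd}$ and $\lambda\prec N^{-10}$. Moreover $|D\lambda|\le5\rho\|x\|/r$ and $D\lambda\prec\rho N^{-10}$.
\end{lem}

\begin{proof}
Consider the functions $s'(u)\varphi(a^\top x)$, $(y-s(u))a^\top x$ and $s'(u)\bar\gamma(x)|a^\top x|$, for $\|a\|\le1$. At a fixed point, each is a $2$-Lipschitz function of $\rho\,a^\top x$ that vanishes at $0$. By symmetrization and contraction \cite[Chapter 11]{BLM}, the expected supremum of their centered sums is at most $C(n\E[\rho^2\|x\|^2])^{1/2}\le C\sqrt{Nd}$. The functions are bounded by $\sqrt N$, and each sum has variance at most $2N$. By Lemma \ref{lem:tal}, for $t\ge1$ the supremum is at most $C\sqrt N(\sqrt d+t)$ with probability at least $1-e^{-t}$.

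By \eqref{PZ}, the means of the expressions inside $\Lambda$, including the factor $\frac15$, are at least $6c_0N$. The means of the sums inside $B$ are at most $Cd$. This gives the bound on $B$, and $t=c\sqrt N$ gives the bound on $\mathbb P(\mathcal G^c)$.

Next, $|D\Lambda|\le\rho\|x\|$ and $|DB|\le2\rho\|x\|$. This bounds $|D\lambda|$ and shows that $\lambda=\lambda^+=0$ on $\mathcal G$. Since $|\Lambda|\le\sum_j\rho_j\prec N$, the remaining claims follow from the Cauchy--Schwarz inequality.
\end{proof}

Let $M$ be a deterministic matrix with $0\preceq M\preceq I/c_0$. Put $\gamma(x)=x^\top Mx/N\le\bar\gamma(x)$ and $\gamma_j=\gamma(x_j)$, and define
\[
L_S(h)=\sum_{j\in S}\big[A_{\gamma_j}(u_j+x_j^\top h)-y_jx_j^\top h\big]+\tfrac{\lambda}{2}\|h\|^2 .
\]
By \eqref{curv}, $\nabla^2L_S\succeq\max\{c_0N,2B/r\}I$ on the ball of radius $r$. Since $|s_\gamma(u)-s(u)|\le\gamma s'(u)$, we also have $\|\nabla L_S(0)\|\le B$. So $L_S$ always has a unique minimizer $\xi$, and
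\begin{equation}\label{basic}
\|\xi\|\le r/2,\qquad\xi\prec\sqrt{d/N},\qquad Q:=N\big(\nabla^2L_S(\xi)\big)^{-1}\preceq I/c_0 .
\end{equation}
The map $M\mapsto\E Q$ is continuous and sends $\{0\preceq M\preceq I/c_0\}$ into itself. By Brouwer's theorem, we can and do fix $M$ so that
\begin{equation}\label{fixed}
M=\E Q\qquad\text{for samples of size }n-1 .
\end{equation}

\subsection{Adding One Point}

Let $w_j=s'_{\gamma_j}(u_j+x_j^\top\xi)$. For a sequence $t=(t_j)_{j\in S}$ and a vector $a$, put
\[
\|t\|_w=\Big(\sum_jw_jt_j^2\Big)^{1/2},\qquad|a|_p=\Big(\sum_jw_j|x_j^\top a|^p\Big)^{1/p}.
\]
Since $\sum_jw_jx_jx_j^\top\preceq NQ^{-1}$,
\begin{equation}\label{proj}
\Big\|Q^{1/2}\sum_jw_jt_jx_j\Big\|\le\sqrt N\|t\|_w,\qquad|a|_2\le\sqrt N\|Q^{-1/2}a\| .
\end{equation}
For the additional point write $\gamma=\gamma(x)$, and define
\begin{gather*}
\psi=y-s_\gamma(u+x^\top\xi^+),\qquad w=s'_\gamma(u+x^\top\xi^+),\qquad\beta_j=w_j^+/w_j-1,\\
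\Delta=D\xi,\qquad\Delta_0=\psi Qx/N,\qquad\zeta=\Delta-\Delta_0 .
\end{gather*}

\begin{lem}\label{lem:addone}
\begin{itemize}
\item[(a)] $\|\Delta\|\le4\|x\|/(c_0N)$, and $\psi,w\prec\rho$.
\item[(b)] $|Qx|_4^2\prec d\sqrt N$ and $Q^{-1/2}\zeta\prec\rho d/N^2$. In particular $\zeta\prec\rho d/N^2$ and $\Delta\prec\rho\sqrt d/N$. Also $a^\top\Delta\prec\rho/N$ whenever $a\prec1$ is independent of $z$.
\item[(c)] $|\beta_j|\le C(|x_j^\top\Delta_0|+\sqrt N\|\zeta\|)$. Moreover $\beta_j=k_jx_j^\top\Delta_0+\beta_j'$, where $k_j\in[-2,2]$ depends only on $S$ and $\|\beta'\|_w\prec\rho\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The stationarity conditions are $\nabla L_S(\xi)=0$ and $\nabla L_S(\xi^+)=\psi x-(D\lambda)\xi^+$. Strong convexity and Lemma \ref{lem:good} give the bound on $\|\Delta\|$. Consequently
\begin{equation}\label{small}
|x'^\top\Delta|\le1/15\quad\text{and}\quad|x'^\top\Delta_0|\le1/15\qquad\text{whenever }\|x'\|^2\le\kappa N .
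\end{equation}
Then \eqref{env} gives $|\psi|+w\le C\rho e^{|x^\top\xi|}\prec\rho$.

(b) By (a) and (F3), $\sum_jw_j\|x_j\|^4\prec Nd^2$. Conditionally on $S$, Minkowski's inequality bounds the $L_p(\nu)$ norm of $|Qx|_4^4$ by $C_p\sum_jw_j\|x_j\|^4$. This proves the first claim, and hence $|\Delta_0|_4^2\prec\rho\varepsilon$.

By Taylor's theorem, Lemma \ref{lem:link}(i) and \eqref{small},
\[
\nabla L_S(\xi+\Delta_0)=\psi x+\sum_jw_jt_jx_j,\qquad|t_j|\le C(x_j^\top\Delta_0)^2 .
\]
On the segment from $\xi+\Delta_0$ to $\xi^+$, the same two facts give $\nabla^2L_S\succeq NQ^{-1}/2$. Take the inner product of $\zeta$ with $\nabla L_S(\xi^+)-\nabla L_S(\xi+\Delta_0)$ and apply \eqref{proj}. This yields
\[
N\|Q^{-1/2}\zeta\|\le C\big(\sqrt N|\Delta_0|_4^2+|D\lambda|\big)\prec\rho d/N .
\]
The other claims follow from (F1).

(c) Let $k_j$ be the derivative of $\log s'_{\gamma_j}$ at $u_j+x_j^\top\xi$. Lemma \ref{lem:link}(i) and \eqref{small} give $\beta_j=k_jx_j^\top\Delta+O((x_j^\top\Delta)^2)$. This implies the first bound and $|\beta'_j|\le C(|x_j^\top\zeta|+(x_j^\top\Delta_0)^2)$. Hence $\|\beta'\|_w\le C(|\zeta|_2+|\Delta_0|_4^2)\prec\rho\varepsilon$.
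\end{proof}

The change in the Hessian is described by
\[
U=\sum_jw_j\beta_jx_jx_j^\top+(D\lambda)I,\qquad J=\frac{wxx^\top+U}{N},\qquad\tilde Q=\Big(Q^{-1}+\frac UN\Big)^{-1}.
\]
Since $w_j^+\ge e^{-2/15}w_j$ and $|D\lambda|\le c_0N/4$,
\begin{equation}\label{Qplus}
Q^+=(Q^{-1}+J)^{-1}\preceq\tilde Q\preceq2Q .
\end{equation}

\subsection{Concentration}

For $\|h\|,\|h'\|\le r$, let
\[
\Gamma(h',h)=\mu^{-1}\E_z\big[g_\gamma(u+x^\top h',y)\,g_\gamma(u+x^\top h,y)\,xx^\top\big].
\]
Bound one factor $g_\gamma$ by $1$ and the other by $2\rho e^{|x^\top h|}$. The Cauchy--Schwarz inequality then gives $\|\Gamma\|_\op\le100K^2$. Likewise, by \eqref{env} and H\"older's inequality, the gradient and Hessian of $(h',h)\mapsto a^\top\Gamma b$ have norm at most $C\|a\|\|b\|$.

Now let $S$ and $S'$ be two samples that may share some points. Primes denote quantities computed from $S'$, and we write $\Gamma=\Gamma(\xi',\xi)$.

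\begin{lem}\label{lem:conc}
For deterministic unit vectors $a,b$, and for $T=Q$ or $T=Q'\Gamma Q$,
\[
a^\top(\xi-\E\xi)\prec N^{-1/2},\qquad a^\top(DT)b\prec\rho/N,\qquad a^\top(T-\E T)b\prec N^{-1/2}.
\]
Here the additional point may be added to $S$, to $S'$, or to both.
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{lem:addone}(b) and (F4). The third follows from the second and (F4). To prove the second, call $Q$, $Q'$ and $\Gamma$ \emph{factors}. A \emph{word} is a product of at most three factors applied to a deterministic unit vector. Words have norm at most $C$. By symmetry, it suffices below to treat the factors $Q$ and $\Gamma$.

\emph{Step 1: $Dv\prec\rho N^{-1/2}$ for every word $v$.} We have $\|D\Gamma\|_\op\le C(\|D\xi\|+\|D\xi'\|)\prec\rho N^{-1/2}$. Next, by \eqref{proj},
\[
N\|Q^{1/2}JQv\|\le Cw\|x\|\,|x^\top Qv|+\sqrt N\,\big\|(\beta_jx_j^\top Qv)_j\big\|_w+C|D\lambda| .
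\]
The first term is $\prec\rho\sqrt d$. For the second, Lemma \ref{lem:addone}(c) gives
\[
\big\|(\beta_jx_j^\top Qv)_j\big\|_w^2\le\frac{C\psi^2}{N^2}\sum_jw_j(x_j^\top Qv)^2(x_j^\top Qx)^2+CN\|\zeta\|^2|Qv|_2^2\prec\rho^2 .
\]
Here we used $|Qv|_2^2\le CN$, and that $(x_j^\top Qx)^2$ has conditional $L_p(\nu)$ norm at most $C_p\|x_j\|^2\le C_pN$. Thus
\begin{equation}\label{JQ}
Q^{1/2}JQv\prec\rho N^{-1/2}.
\end{equation}
Since $DQ=-Q^+JQ$, \eqref{Qplus} gives $(DQ)v\prec\rho N^{-1/2}$. The claim follows by induction on the length of the word, using $D(Tv)=T^+Dv+(DT)v$.

\emph{Step 2: $|v|_4^4\prec N$ for every word $v$.} By Step 1 and (F1), $x^\top v^+=x^\top v+x^\top Dv\prec1$. Apply this with each $z_j$ as the additional point, and use Lemma \ref{lem:addone}(a) and (F3).

\emph{Step 3: $v_1^\top(DT)v_2\prec\rho/N$ for every factor $T$ and all words $v_1,v_2$ of length at most two.} For $T=\Gamma$, expand to first order in $(D\xi',D\xi)$. The coefficients are bounded and independent of $z$, so the linear terms are $\prec\rho/N$ by Lemma \ref{lem:addone}(b). The remainder is $\prec\rho d/N^2$.

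For $T=Q$, write $DQ=-QJQ+QJQ^+JQ$. The second part is controlled by \eqref{Qplus} and \eqref{JQ}. For the first, put $t_j=(x_j^\top Qv_1)(x_j^\top Qv_2)$. Step 2 gives $\|t\|_w\prec\sqrt N$. By Lemma \ref{lem:addone}(c),
\[
Nv_1^\top QJQv_2=w(x^\top Qv_1)(x^\top Qv_2)+\frac{\psi}{N}x^\top Q\sum_jw_jk_jt_jx_j+\sum_jw_j\beta'_jt_j+(D\lambda)v_1^\top Q^2v_2 .
\]
The first and last terms are $\prec\rho$. The vector $Q\sum_jw_jk_jt_jx_j$ is independent of $z$ and is $\prec N$ by \eqref{proj}, so the second term is $\prec\rho$ by (F1). The third is at most $\|\beta'\|_w\|t\|_w\prec\rho d/N$.

\emph{Step 4.} Step 3 covers $T=Q$. For $T=Q'\Gamma Q$, expand $D[(Q'a)^\top\Gamma(Qb)]$ in the differences of $Q'a$, $\Gamma$ and $Qb$. The terms with one difference are covered by Step 3. Those with two or three differences are $\prec\rho/N$ by Step 1.
\end{proof}

From now on write $g=g_\gamma(u+x^\top\xi,y)$ and $q=q_\gamma(u+x^\top\xi,y)$, and let $\zeta_1=\Delta-gQx/N$.

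\begin{lem}\label{lem:cavity}
If $S$ has $n-1$ or $n-2$ points, then
\begin{gather*}
\psi-g\prec\rho\varepsilon,\qquad\zeta_1\prec\rho d/N^2,\qquad x^\top\tilde Qx/N-\gamma\prec\varepsilon,\\
g-(y-s(u))\prec\rho\sqrt{d/N},\qquad\E_z\Delta\prec\mu\sqrt d\,N^{-3/2}.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{fixed} and the bound on $DQ$, we have $\|\E Q-M\|_\op\le C/N$. Applying Lemma \ref{lem:conc} conditionally on $x$ gives $x^\top Qx/N-\gamma\prec\varepsilon$. By Lemma \ref{lem:link}(ii),
\[
\psi=g_\gamma(u+x^\top\xi+t,y),\qquad t=x^\top\Delta-\gamma\psi=(x^\top Qx/N-\gamma)\psi+x^\top\zeta .
\]
Here $|t|\le1$ and $t\prec\varepsilon$, so \eqref{env} gives the first claim. The second follows from $\zeta_1=\zeta+(\psi-g)Qx/N$.

For the third claim, use $\tilde Q-Q=-\tilde QUQ/N$. By Lemma \ref{lem:addone},
\[
\big\|(\beta_jx_j^\top Qx)_j\big\|_w\le C\big(|Qx|_4^2/N+\sqrt N\|\zeta\|\,|Qx|_2\big)\prec d/\sqrt N .
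\]
So $Q^{1/2}UQx\prec d$ by \eqref{proj}, and $x^\top(\tilde Q-Q)x/N\prec d^{3/2}/N^2\le\varepsilon$.

The fourth claim follows from $|g-y+s(u)|\le C\rho e^{|x^\top\xi|}(|x^\top\xi|+\gamma)$ and \eqref{basic}. Finally, $\E_z\Delta=N^{-1}Q\,\E_z[(g-y+s(u))x]+\E_z\zeta_1$, and (F2) gives the last claim.
\end{proof}

\subsection{Gaussian Approximation of the Predictions}

In this subsection and the next, $S$ has $n-1$ points and $\bar\xi=\E\xi$.

\begin{lem}\label{lem:stein}
There is a deterministic matrix $V$ with $0\preceq V\preceq I/\kappa$ and the following property. Put $m=x^\top\bar\xi$ and $\tau=x^\top Vx/N\in[0,1]$. Let $f:\R\to\R$ be a function, possibly depending on $z$, whose first three derivatives are bounded by $Ce^{|t|}$. Then
\begin{gather}
\E_S\big[(\xi-\bar\xi)f(x^\top\xi)\big]-\frac{Vx}{N}\,\E_Sf'(x^\top\xi)\prec\sqrt d\,N^{-3/2},\label{stein1}\\
\E_Sf(x^\top\xi)-\E_Zf(m+\sqrt\tau Z)\prec\varepsilon .\label{stein2}
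\end{gather}
Only two derivatives are needed for \eqref{stein1}.
\end{lem}

\begin{proof}
While proving \eqref{stein1}, we call the covariate in the statement $x_0$, and use $z$ for a point of the sample. Fix $1\le k\le n-1$. Let $S_k=S\setminus\{z_k\}$. Let $S_k'$ be obtained from $S_k$ by replacing $z_{k+1},\dots,z_{n-1}$ with independent copies. Let $\Delta$ and $\Delta'$ be the effects of adding $z=z_k$ to $S_k$ and $S_k'$. The matrices $Q,Q',\Gamma$ below refer to these two samples.

The $k$-th martingale difference of $\xi(S)$ equals $\E[\Delta'-\E_z\Delta'\mid S]$. So the expectation in \eqref{stein1} is $\sum_kY_k$, where
\[
Y_k=\E\big[(\Delta'-\E_z\Delta')\,f(t_k+x_0^\top\Delta)\big],\qquad t_k=x_0^\top\xi(S_k).
\]
Here and below $x_0$ and $f$ are held fixed inside expectations.

Expand $f$ around $t_k$. The constant term contributes zero. By \eqref{small} and (F1), the Taylor remainder is at most $Ce^{|t_k|}(x_0^\top\Delta)^2\prec\rho d/N^2$. Lemma \ref{lem:cavity} and the bound on $\Gamma$ give $\|\E_z\Delta'\Delta'^\top\|_\op\prec\mu/N^2$. The Cauchy--Schwarz inequality in $z$ therefore yields
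\begin{equation}\label{Yk}
Y_k-\E\big[\Cov_z(\Delta',\Delta)\,x_0f'(t_k)\big]\prec\mu d/N^3 .
\end{equation}

Next substitute $\Delta=gQx/N+\zeta_1$, and similarly for $\Delta'$. The product of the leading terms has expectation $\mu N^{-2}Q'\Gamma Q$. By (F2), each cross term has Frobenius norm $\prec\mu d/N^3$. By Lemma \ref{lem:cavity}, so do $\E_z\zeta_1'\zeta_1^\top$ and $\E_z\Delta'\,\E_z\Delta^\top$. By (F1), we may thus replace $\Cov_z(\Delta',\Delta)$ by $\mu N^{-2}Q'\Gamma Q$ in \eqref{Yk}.

Let $V_k=\E[Q'\Gamma Q]=\mu^{-1}\E[(g'Q'x)(gQx)^\top]$. Given $z$ and the shared points, the two vectors in this product are independent and identically distributed. Hence $V_k\succeq0$, and also $\|V_k\|_\op\le100K^2/c_0^2=1/\kappa$. By Lemma \ref{lem:conc}, for every unit vector $a$ the standard deviation of $a^\top Q'\Gamma Qx_0$ given $x_0$ is at most $C\|x_0\|N^{-1/2}$. The Cauchy--Schwarz inequality gives
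\[
\E\big[Q'\Gamma Qx_0f'(t_k)\big]-V_kx_0\,\E f'(t_k)\prec\sqrt{d/N}.
\]
Moreover $\E f'(t_k)-\E f'(x_0^\top\xi(S))\prec\sqrt d/N$. Summing over $k$ proves \eqref{stein1} with $V=n^{-1}\sum_kV_k$, since $d/N^2\le\sqrt dN^{-3/2}$.

For \eqref{stein2}, define
\[
\tilde f(t)=\int_0^1\E_Zf'\Big(m+a(t-m)+\sqrt{(1-a^2)\tau}\,Z\Big)\,da .
\]
Gaussian integration by parts gives Stein's equation $(t-m)\tilde f(t)-\tau\tilde f'(t)=f(t)-\E_Zf(m+\sqrt\tau Z)$. The first two derivatives of $e^{-|m|}\tilde f$ are bounded by $Ce^{|t|}$. Apply \eqref{stein1} to this function, and multiply by $e^{|m|}x^\top\prec\sqrt d$.
\end{proof}

\subsection{Bias and Linearization of the Oracle}

\begin{lem}\label{lem:bias}
$\|\bar\xi\|\le C\varepsilon$.
\end{lem}

\begin{proof}
Let $\eta=\sqrt d\,\|V-M\|_\F/N$. By (F1), $m\prec\|\bar\xi\|$ and $\tau-\gamma\prec\eta$. For fixed $u$ and $\gamma$, define
\[
G_1(m,\tau)=\frac{\E\,g_\gamma(u+m+\sqrt\tau Z,y)}{s'(u)},\qquad G_2(m,\tau)=\frac{\E\,(g_\gamma^2-q_\gamma)(u+m+\sqrt\tau Z,y)}{s'(u)},
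\]
where the expectations are over $Z$ and $y\sim\Bern(s(u))$. By Lemma \ref{lem:link}(iii), both functions vanish at $(0,\gamma)$. By \eqref{env} and the heat equation, their partial derivatives are bounded by $Ce^{|m|}$ for $\tau\in[0,1]$. Also $-\partial_mG_1\ge ce^{-|m|}$, so $-mG_1(m,\gamma)\ge c\varphi(m)$.

Stationarity for the full sample $S\cup\{z\}$ reads
\begin{equation}\label{stat}
\sum_{j=1}^n\psi_jx_j=\lambda^+\xi^+,
\end{equation}
where $\psi_j$ are the $n$ residuals at $\xi^+$. The summands are exchangeable when $z\sim\mathsf P$.

\emph{First moment.} Taking expectations in \eqref{stat} gives $\mu^{-1}\|\E\psi x\|\le CN^{-11}$. Replace $\psi$ by $g$ using Lemma \ref{lem:cavity}, and apply \eqref{stein2} to $f(t)=g_\gamma(u+t,y)/\rho$. With (F2), this gives $\|\E^\sharp[xG_1(m,\tau)]\|\le C\varepsilon$. Hence $\|\E^\sharp[xG_1(m,\gamma)]\|\le C(\varepsilon+\eta)$. By \eqref{PZ} and $\|\bar\xi\|\le1$,
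\[
c\|\bar\xi\|^2\le-\E^\sharp[mG_1(m,\gamma)]\le\|\bar\xi\|\,\big\|\E^\sharp[xG_1(m,\gamma)]\big\| .
\]
Therefore
\begin{equation}\label{loop1}
\|\bar\xi\|\le C(\varepsilon+\eta).
\end{equation}

\emph{Second moment.} Multiply \eqref{stat} by $(\xi^+-\bar\xi)^\top$ and take expectations. This gives
\begin{equation}\label{second}
\mu^{-1}\big\|\E[x\psi(\xi^+-\bar\xi)^\top]\big\|_\F\le CN^{-11}.
\end{equation}
Write $\psi(\xi^+-\bar\xi)=g(\xi-\bar\xi)+(\psi-g)(\xi-\bar\xi)+\psi\Delta$, and average over $S$. The three terms satisfy
\begin{align*}
\E_S[g(\xi-\bar\xi)]+N^{-1}Vx\,\E_Sq&\prec\rho\sqrt d\,N^{-3/2},\\
\E_S[(\psi-g)(\xi-\bar\xi)]&\prec\rho\varepsilon N^{-1/2},\\
\E_S[\psi\Delta]-N^{-1}Mx\,\E_Sg^2&\prec\rho\sqrt d\,N^{-3/2}.
\end{align*}
The first line is \eqref{stein1}. The second uses the Cauchy--Schwarz inequality and $\Cov(\xi)\preceq CI/N$ from Lemma \ref{lem:conc}. For the third, Lemma \ref{lem:cavity} gives $\psi\Delta-g^2Qx/N\prec\rho d/N^2$, and Lemma \ref{lem:conc} gives $\|\E_S[g^2(Q-M)x]\|\le C\|x\|N^{-1/2}(\E_Sg^4)^{1/2}$.

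Put $\bar H=\mu^{-1}\E[qxx^\top]$ and $\bar\Gamma=\mu^{-1}\E[g^2xx^\top]$, with $z\sim\mathsf P$. Inserting the three estimates in \eqref{second} and using (F2), we get
\[
\|\bar HV-\bar\Gamma M\|_\F\le C\sqrt{d/N}.
\]
Apply \eqref{stein2} to $(g_\gamma^2-q_\gamma)/\rho$, and use $|G_2(m,\tau)|\le Ce^{|m|}(|m|+|\tau-\gamma|)$ and (F2). This gives
\[
\|\bar\Gamma-\bar H\|_\F\le C\sqrt d\,\big(\varepsilon+\|\bar\xi\|+\eta\big).
\]
By \eqref{PZ} and \eqref{curv}, $\bar H\succeq c_0I$. Since $\bar H(V-M)=(\bar HV-\bar\Gamma M)+(\bar\Gamma-\bar H)M$, we conclude that
\begin{equation}\label{loop2}
\eta\le C\varepsilon+\frac{Cd}{N}\big(\|\bar\xi\|+\eta\big).
\end{equation}
For $d/N$ small, \eqref{loop1} and \eqref{loop2} give $\eta+\|\bar\xi\|\le C\varepsilon$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $\xi^+$ be computed from all $n$ points, and let $\|a\|=1$. Then $X=a^\top\big(\xi^+-N^{-1}\sum_{j=1}^n(y_j-s(u_j))x_j\big)$ satisfies $\E X^2\le Cd/N^2$.
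\end{lem}

\begin{proof}
We first show that $\E\|(Q-I)a\|^2\le Cd/N$. Put $t_j=(1-s'(u_j)/w_j)\,x_j^\top a$. Then
\[
(I-Q)a=Q\Big(\frac1N\sum_{j\in S}s'(u_j)x_jx_j^\top a-a\Big)+\frac QN\sum_{j\in S}w_jt_jx_j+\frac{\lambda}{N}Qa .
\]
The first bracket has mean $O(1/N)$ and total variance at most $N^{-1}\E^\sharp[\|x\|^2(a^\top x)^2]\le Cd/N$. By Lemma \ref{lem:link}(i), $|\log(w_j/s'(u_j))|\le2(|x_j^\top\xi|+\gamma_j)$. Treat $z_j$ as the additional point. Then Lemma \ref{lem:addone}(a), \eqref{basic} and (F1) give $t_j\prec\sqrt{d/N}$, and (F3) gives $\|t\|_w^2\prec d$. By \eqref{proj}, the second term is $\prec\sqrt{d/N}$. The third is $\prec N^{-11}$.

The effect of the last point on $X$ is
\[
DX=\frac{g-y+s(u)}{N}\,a^\top Qx+\frac{y-s(u)}{N}\,x^\top(Q-I)a+a^\top\zeta_1 .
\]
Under $z\sim\mathsf P$, each term has second moment at most $C\mu d/N^3$, by Lemma \ref{lem:cavity} and the bound just proved. The Efron--Stein inequality gives $\operatorname{Var}X\le n\E(DX)^2\le Cd/N^2$. Finally, Lemmas \ref{lem:cavity} and \ref{lem:bias} give $|\E X|\le\|\bar\xi\|+\|\E\Delta\|\le C\sqrt d/N$.
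\end{proof}

\subsection{Putting Pieces Together}\label{sec:finish}

Now let $S$ be the truncated sample of all $n$ points, with oracle $\xi$ and weights $w_j$. Let $\mathcal E$ be the event that $\mathcal G$ holds and that the original long covariates satisfy
\begin{equation}\label{longsum}
\sum_{j\text{ long}}\rho_j\|x_j\|^2e^{r\|x_j\|}\le N^{-10}.
\end{equation}
By Lemma \ref{lem:good}, \eqref{long} and Markov's inequality, $\mathbb P(\mathcal E^c)\le Ce^{-c\sqrt N}$. We work on $\mathcal E$, where $\lambda=0$.

\paragraph{The iteration without long covariates.}
Let $\mathcal B=\prod_j[0,\bar\gamma(x_j)]$, where $j$ runs over the covariates that are not long. For a vector $\gamma\in\mathcal B$, apply one round of Algorithm \ref{alg} to these observations. Call the fit $\theta^*+\xi(\gamma)$ and the new leverages $\Phi(\gamma)$. As in \eqref{basic}, the fit exists and $\|\xi(\gamma)\|\le r/2$. Deleting one point changes $\Lambda$ by at most $1$. So by \eqref{curv}, every leave-one-out Hessian on the ball of radius $r$ is at least $c_0NI$. Hence $\Phi$ maps $\mathcal B$ into itself, and the cap at $1$ is inactive.

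Let $\gamma^*=(\gamma(x_j))_j$ be the oracle leverages, so that $\xi(\gamma^*)=\xi$. With $z_j$ as the additional point, $\Phi_j(\gamma^*)=x_j^\top\tilde Qx_j/N$. Lemma \ref{lem:cavity} and (F3) give
\begin{equation}\label{resid}
1_{\mathcal E}\|\Phi(\gamma^*)-\gamma^*\|_w\prec\sqrt N\varepsilon .
\end{equation}
We claim that for all $\gamma\in\mathcal B$,
\begin{equation}\label{contract}
\|\Phi(\gamma)-\Phi(\gamma^*)\|_w\le\tfrac14\|\gamma-\gamma^*\|_w,\qquad\|\xi(\gamma)-\xi\|\le(c_0N)^{-1/2}\|\gamma-\gamma^*\|_w .
\end{equation}

Put $b=\gamma-\gamma^*$, and follow the path $\gamma^*+tb$ for $0\le t\le1$. Let $\omega_j(t)$ be the weights along the path, so that $\omega(0)=w$, and let $W=\sum_j\omega_jx_jx_j^\top$. Dots denote derivatives in $t$. Differentiating the stationarity equation with Lemma \ref{lem:link}(i) gives
\[
W\dot\xi=-\sum_j\omega_j(p_j-\tfrac12)b_jx_j,
\]
where $p_j\in(0,1)$ are the fitted probabilities. Hence $\|W^{1/2}\dot\xi\|\le\frac12\|b\|_\omega$. Since $|\dot\omega_j|\le2\omega_j(|x_j^\top\dot\xi|+|b_j|)$, we obtain
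\[
\|\dot\omega/\omega\|_\omega\le3\|b\|_\omega,\qquad\Big\|\frac{d}{dt}\sqrt\omega\Big\|\le\frac32\|b\|_\omega .
\]
As $|b_j|\le1/60$, it follows that $|\frac{d}{dt}\|b\|_\omega|\le\frac1{40}\|b\|_\omega$. So $\|b\|_\omega\le2\|b\|_w$ along the path. Integrating the bound on $\dot\xi$ proves the second part of \eqref{contract}.

By the Sherman--Morrison formula,
\[
\dot\Phi_i=-(1+\omega_i\Phi_i)^2\sum_{j\ne i}(x_i^\top W^{-1}x_j)^2\dot\omega_j ,
\]
and the prefactor is at most $2$. The kernel $(x_i^\top W^{-1}x_j)^2$ is symmetric, and its $\omega$-weighted row sums equal $x_i^\top W^{-1}x_i\le1/60$. Schur's test gives $\|\dot\Phi\|_\omega\le\frac1{10}\|b\|_\omega$. Consider the vector with entries $\sqrt{\omega_i(t)}\,[\Phi_i(\gamma^*+tb)-\Phi_i(\gamma)]$. It vanishes at $t=1$, and its derivative has norm at most $(\frac1{10}+\frac1{40})\|b\|_\omega\le\frac14\|b\|_w$. Evaluating it at $t=0$ proves the first part of \eqref{contract}.

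\paragraph{Restoring the long covariates.}
By \eqref{env} and \eqref{longsum}, the long observations change the gradient and the Hessian by $O(N^{-10})$ on the ball of radius $r$, whatever their leverages in $[0,1]$. Suppose the other leverages in Algorithm \ref{alg} form a vector $\gamma^k\in\mathcal B$. Then the fit exists and equals $\theta^*+\xi(\gamma^k)+O(N^{-11})$. The weights of the remaining observations change by factors $1+O(N^{-10})$. Hence $\gamma^{k+1}=\Phi(\gamma^k)+O(N^{-10})$ in each coordinate. Also $\gamma^{k+1}\in\mathcal B$, because the leave-one-out Hessians are still at least $c_0NI$.

The algorithm starts from $\gamma^0=0\in\mathcal B$, and $\|\gamma^*\|_w^2\le\sum_jw_j\prec N$. After $\lceil2\log n\rceil$ updates, \eqref{resid} and \eqref{contract} give $1_{\mathcal E}\|\gamma^k-\gamma^*\|_w\prec\sqrt N\varepsilon$. Therefore
\[
1_{\mathcal E}(\hat\theta-\theta^*-\xi)\prec\varepsilon\le\sqrt d/N .
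\]
By \eqref{longsum}, truncation changes $N^{-1}\sum_j(y_j-s(u_j))x_j$ by at most $N^{-11}$ on $\mathcal E$. Together with Lemma \ref{lem:linear}, this proves \eqref{expansion}. The linear term in \eqref{expansion} has mean zero and covariance $H^{-1}/n$, so \eqref{CR} follows from the triangle inequality in $L_2$. \qed

\section{Concluding Remarks}\label{sec:conclude}

The sample size $Rd$, known as the scale at which the MLE begins to exist, is up to logarithms also the threshold for estimating $\theta^*$ by any method when the design is unknown. Above it, the rate found in \cite{CM} holds for all designs in $\mathcal D$. Knowledge of the design is worth at most a constant factor there, and nothing asymptotically when $Rd/n\to0$. Below it, a bounded perturbation of the Gaussian design hides the norm.

Several questions remain. We have not determined the risk in the window between $cRd/\log^4(2Rd)$ and $CRd$, and we do not expect the exponent $4$ to be optimal. The designs in Theorem \ref{thm:lower} need not be log-concave, so exact log-concavity might allow estimation from fewer samples. The constant in the condition $N\ge Cd$ is large, and we have not studied Algorithm \ref{alg} numerically. Finally, Lemma \ref{lem:link}(iii) uses a correctly specified logistic link, and our results do not cover misspecification.

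\begin{thebibliography}{99}\small
\bibitem{ALL} R. Adamczak, R. Lata{\l}a, A. Litvak, K. Oleszkiewicz, A. Pajor and N. Tomczak-Jaegermann. A short proof of Paouris' inequality. \emph{Canad. Math. Bull.}, 57, 2014.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou. \emph{Geometry of Isotropic Convex Bodies}. American Mathematical Society, 2014.
\bibitem{Bur} D. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1, 1973.
\bibitem{CLM} H. Chardon, M. Lerasle and J. Mourtada. Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137, 2024.
\bibitem{Cha} S. Chatterjee. A new method of normal approximation. \emph{Ann. Probab.}, 36, 2008.
\bibitem{CM} J. Chen and A. Mazumdar. Minimax optimal estimator and improved error rate for the MLE in logistic regression with Gaussian design. arXiv:2608.17260, 2026.
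\bibitem{CLiM} X. Chen, L. Liu and R. Mukherjee. Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103, 2024.
\bibitem{DKS} I. Diakonikolas, D. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{FOCS}, 2017.
\bibitem{EK} N. El Karoui, D. Bean, P. Bickel, C. Lim and B. Yu. On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci. USA}, 110, 2013.
\bibitem{Firth} D. Firth. Bias reduction of maximum likelihood estimates. \emph{Biometrika}, 80, 1993.
\bibitem{GL} R. Gill and B. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 1995.
\bibitem{HM} D. Hsu and A. Mazumdar. On the sample complexity of parameter estimation in logistic regression with normal design. In \emph{COLT}, 2024.
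\bibitem{Kol} V. Koltchinskii. Estimation of smooth functionals in high-dimensional models: bootstrap chains and Gaussian approximation. \emph{Ann. Statist.}, 50, 2022.
\bibitem{KV} W. Kong and G. Valiant. Estimating learnability in the sublinear data regime. In \emph{NeurIPS}, 2018.
\bibitem{Lin} L. Lin, F. Su, W. Mou, P. Ding and M. Wainwright. When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909, 2024.
\bibitem{Lou} C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.
\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30, 2007.
\bibitem{OW} M. Opper and O. Winther. Adaptive and self-averaging Thouless--Anderson--Palmer mean-field theory for probabilistic modeling. \emph{Phys. Rev. E}, 64, 2001.
\bibitem{StC} L. Stefanski and R. Carroll. Conditional scores and optimal scores for generalized linear measurement-error models. \emph{Biometrika}, 74, 1987.
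\bibitem{SC} P. Sur and E. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{Proc. Natl. Acad. Sci. USA}, 116, 2019.
\bibitem{ZC} Q. Zhao and E. Cand\`es. An adaptively resized parametric bootstrap for inference in high-dimensional generalized linear models. \emph{Statist. Sinica}, doi:10.5705/ss.202022.0296.
\bibitem{ZSC} Q. Zhao, P. Sur and E. Cand\`es. The asymptotic distribution of the MLE in high-dimensional logistic models: arbitrary covariance. \emph{Bernoulli}, 28, 2022.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{pro:designs}}\label{app:designs}

(a) A change of density by a factor in $[1/2,2]$ changes $\mu$ and $H$ by at most a factor $2$, and $P^\sharp$ by at most a factor $4$. So we may assume that $P$ is centered, isotropic and log-concave. Since $s'$ is log-concave, so is the law of $\tilde x$ under $P^\sharp$. Every log-concave vector $X$ satisfies
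\[
\|a^\top X\|_{L_p}\le Cp\|a^\top X\|_{L_2},\qquad(\E\|X\|^p)^{1/p}\le C\Big(\E\|X\|+\sup_{\|a\|=1}\|a^\top X\|_{L_p}\Big).
\]
These are Borell's lemma \cite{BGVV} and Paouris' inequality \cite{ALL}. As $\E^\sharp\tilde x\tilde x^\top=I$, they give Assumption \ref{ass}.

Each marginal of $P$ of dimension one or two has a density between $c1\{\|t\|\le c\}$ and $Ce^{-c\|t\|}$; see \cite{LV,BGVV}. Apply this to a subspace containing $v$ and $a$. Both bounding functions are rotation invariant, so the cross term in $(a^\top x)^2$ integrates to zero against them. Direct integration then gives $\mu\asymp1/\bar R$ and $a^\top Ha\asymp a^\top H_0a$.

(b) Minkowski's inequality gives $(\E\|x\|^p)^{1/p}\le K_0p\sqrt d$. So for a suitable $C$, a row is replaced with probability at most $1/(2K_0\bar R)$. The three hypotheses then hold for the new design with $2K_0$ in place of $K_0$.

The second hypothesis gives $\E e^{-|u|/2}\le C/\bar R$. The third gives $\mu\ge c/\bar R$ and, for unit $a$ with $a^\top v\ge0$,
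\[
a^\top Ha\ge c\bar R^{-1}\max\{\bar R^{-2},\|a-v\|^2\}\ge c\,a^\top H_0a .
\]
Thus $\mu\asymp1/\bar R$, and $\tilde x=T\big(uv+(I-vv^\top)x\big)$ for a matrix $T$ with $\|T\|_\op\le C$. We have $\E^\sharp|u|^p\le C\bar R\,\E[|u|^pe^{-|u|}]\le C(2p)^p$. Since $dP^\sharp/dP\le C\bar R$, comparison with the moment of order $p\log(e\bar R)$ gives $(\E^\sharp|a^\top x|^p)^{1/p}\le Cp\log(e\bar R)$ for unit $a$. Finally, $\|x\|\le C\sqrt d\log(e\bar R)$ always. These three bounds give Assumption \ref{ass}. The labels of the replaced rows have no effect on Algorithm \ref{alg}, so they may be taken to be fair coins. \qed

\section{Technical Lemmas}\label{app:tools}

\begin{lem}[Talagrand's inequality; see {\cite[Theorem 12.5]{BLM}}]\label{lem:tal}
Let $z_j$ be i.i.d., and let $\mathcal F$ be a separable class of functions with $|f|\le b$ and $\sum_j\operatorname{Var}f(z_j)\le\sigma^2$. Put $X=\sup_{f\in\mathcal F}|\sum_j(f(z_j)-\E f(z_j))|$. Then $X\le C(\E X+\sigma\sqrt t+bt)$ with probability at least $1-e^{-t}$.
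\end{lem}

\begin{lem}[Burkholder--Rosenthal inequality \cite{Bur}]\label{lem:burk}
For martingale differences $m_j$ and $p\ge2$,
\[
\E\Big|\sum_jm_j\Big|^p\le C_p\bigg[\E\Big(\sum_j\E_{j-1}m_j^2\Big)^{p/2}+\sum_j\E|m_j|^p\bigg].
\]
\end{lem}

\begin{proof}[Proof of (F1)--(F4)]
For (F1), condition on $T$ and write $\|Tx\|^2=\sum_k\sigma_k^2(v_k^\top x)^2$ by the singular value decomposition. Then apply Minkowski's inequality and Assumption \ref{ass}.

Fact (F2) is Bessel's inequality, applied to each coordinate of $Y$. It holds because $\E_\nu xx^\top\preceq I$.

For (F3), note that $\sum_j\rho_j$ is a sum of independent $[0,1]$-valued variables with total mean at most $2N$. So $\sum_j\rho_j\prec N$. By H\"older's inequality,
\[
\Big|\sum_j\rho_jX_j\Big|^p\le\Big(\sum_j\rho_j\Big)^{p-1/2}\Big(\sum_j\rho_j|X_j|^{2p}\Big)^{1/2}.
\]
By the definition of $\nu$, the last sum has expectation at most $C_pNb^{2p}$. The Cauchy--Schwarz inequality completes the argument.

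For (F4), let $D_jX$ be the effect of the $j$-th point. The martingale differences of $X$ are $m_j=(\E_j-\E_{j-1})D_jX$. Since $\rho^p\le\rho$, we have $\E|m_j|^p\le C_p\mu b^p$. Likewise, $\E_{j-1}m_j^2$ is at most $2\mu$ times the conditional expectation of $(D_jX/\rho_j)^2$ with $z_j\sim\nu$. Its $L_{p/2}$ norm is therefore at most $C_p\mu b^2$. Lemma \ref{lem:burk} gives $\E|X-\E X|^p\le C_p(N^{p/2}+N)b^p$.
\end{proof}

\end{document}
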